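\documentclass[leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\C}{\mathbb C}
\renewcommand{\H}{\mathcal H}
\newcommand{\Mod}{\mathcal M}
\newcommand{\h}{\operatorname{H}}
\newcommand{\pres}{\operatorname{r}}
\newcommand{\opind}{\operatorname{\overline{\imath}}}
\newcommand{\oN}{\overline N}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{A direct proof of Clozel's formula in the cyclic homology of
$p$-adic $\SL_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Crisp proved that Clozel's formula holds in the Hochschild and cyclic homology
of the Hecke algebra of $p$-adic $\SL_2$, and that compact restriction commutes
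there with the idempotents of the Bernstein centre. We derive both theorems, in
all degrees at once, from Jacquet's lemma and the diagonalisation of
non-compact matrices. The proof uses no character theory and no prior
computation of the homology of the Hecke algebra of $\SL_2$.
\end{abstract}

\section{Introduction}

Let $F$ be a $p$-adic field, let $G=\SL_2(F)$, and let $M$ be the diagonal
subgroup. Two kinds of operator act on the Hochschild and cyclic homology of
the Hecke algebras $\H(G)$ and $\H(M)$. The first kind comes from class
functions, such as the characteristic function $1_{G_c}$ of the compact
elements of $G$, or the characteristic function $\chi$ of
$\{\diag(a,a^{-1}) : |a|<1\}\subset M$. The second comes from functors, such as
Jacquet restriction $\pres$ along the upper-triangular subgroup, induction
$\opind$ along the lower-triangular subgroup, or an idempotent $E$ of the
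Bernstein centre. The two main theorems of Crisp
\cite[Theorems 3.17 and 3.16]{Crisp} relate the two kinds:
\[ 1_{G_c}+\opind\chi\pres=1 \qquad\text{and}\qquad E\,1_{G_c}=1_{G_c}E. \]
We give a new proof of these identities (Theorems \ref{Clozel} and
\ref{commute}).

The argument in \cite{Crisp} calls on a different body of theory in each
degree. In degree zero it quotes Clozel's formula \cite{Clozel} and Dat's
commutation theorem \cite{Dat}. These depend on Casselman's theorem on
characters of Jacquet modules \cite{Casselman} and, for the passage from
characters to homology, on Kazhdan's density theorem \cite{Kazhdan}. In degree
one it uses Nistor's results \cite{Nistor} on the kernel and image of $\pres$.
In higher degrees it uses a vanishing theorem of Blanc and Brylinski \cite{BB}.

None of those results is used here. We work instead with the homomorphism $t$
that sends a contracting diagonal matrix to its double coset under a congruence
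subgroup, and make two observations about it. First, $t$ and $\opind$ are given
by bimodules that differ only by nilpotent pieces, so they agree on the image
of $\chi$ (Proposition \ref{induction}). Second, diagonalising non-compact
matrices identifies the non-compact part of the homology of $\H(G)$ with the
image of $\chi$, and a volume count shows that $t$ inverts this identification
up to a normalising factor (Proposition \ref{orbital}). The theorems follow in
a few lines, once one knows that $\pres$ commutes with compact restriction. We
prove that too (Proposition \ref{Jacquet}).

The ingredients have well-known ancestors. The homomorphism $t$ is the one
studied by Bushnell and Kutzko \cite{BK} and Bushnell \cite{Bushnell}.
Discarding a nilpotent operator inside a trace is the idea behind
\cite{Casselman}. The diagonalisation map is a version of the higher orbital
integral of \cite{BB}, and Crisp uses a homotopy similar to ours for discrete
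groups \cite[Lemma 4.1]{Crisp}. The closest precedent for the overall plan is
He's work \cite{He} in degree zero, which maps Newton components of the
cocentre of a Levi subgroup onto those of the group. The conjectures of
\cite{Crisp} for groups of higher rank are not treated here.

\section{Bimodules and functoriality}\label{functoriality}

This section recalls how the operators are defined. Here $G$ may be any
reductive $p$-adic group. For a compact subgroup $L\subset G$ we write $e_L$ for
its normalised Haar measure. Juxtaposition of functions, measures and group
elements denotes convolution.

For a complex algebra $R$ with local units, let $C_q(R)=R^{\otimes(q+1)}$ be the
usual precyclic module, and let $\h(R)$ stand for either its Hochschild or its
cyclic homology. A morphism between direct summands of such precyclic modules
that is bijective on Hochschild homology is also bijective on cyclic homology,
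by Connes' exact sequence and the five lemma \cite[\S2.2]{Loday}.

We view $C_q(\H(G))=C_c^\infty(G^{q+1})$ as a space of measures. The face map
$d_i$ is then push-forward along the map that multiplies $g_i$ by $g_{i+1}$,
the last face using $(g_0,\dots,g_q)\mapsto(g_qg_0,g_1,\dots,g_{q-1})$. A
locally constant class function acts on $C(\H(G))$ through multiplication by
its value at $g_0\cdots g_q$. This defines \emph{compact restriction}
$1_{G_c}$, where $G_c$ is the union of the compact subgroups of $G$. The
subscripts $c$ and $nc$ mark the images of $1_{G_c}$ and $1-1_{G_c}$.

The category $\Mod_f(G)$ of finitely generated smooth representations is closed
under subquotients. Normalised parabolic induction and Jacquet restriction are
exact and preserve finite generation \cite[\S3]{BD}. Keller \cite[\S1]{Keller}
extends $\h$ to exact categories. His theory is functorial for exact functors,
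is additive on short exact sequences of them, and gives $\h(R)$ on the finitely
generated projective modules over a unital algebra $R$. Thus if
$V\in\Mod_f(G)$ carries a commuting right action of $R$, the functor
$V\otimes_R-$ induces a map
\[ V_*:\h(R)\to\h(\Mod_f(G)). \]
Take $V=\H(G)e_K$ and $R=e_K\H(G)e_K$, and let the compact open subgroup $K$
shrink. In the limit one obtains an isomorphism $\h(\H(G))\cong\h(\Mod_f(G))$,
because the Bernstein components are module categories of Noetherian algebras
of finite global dimension (\cite{BD}, \cite{Bernstein}, \cite[1.6]{Keller}).
It is through this identification that exact functors act on $\h(\H(G))$, here
as in \cite{Crisp}.

We need only three formal rules.
\begin{enumerate}
\item[(a)] An exact functor $\mathbb F$ satisfies
$\mathbb F\circ V_*=(\mathbb FV)_*$. Restricting the right action along a
unital homomorphism $R'\to R$ composes $V_*$ with $\h(R')\to\h(R)$.
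\item[(b)] If $0\to V'\to V\to V''\to0$ is an exact sequence of bimodules, then
$V_*=V'_*+V''_*$.
\item[(c)] If $\rho:R\to\operatorname{Mat}_d(\H(G))$ is a homomorphism and
$V=\H(G)^d\rho(1)$, with $R$ acting on row vectors through $\rho$, then $V_*$
is induced by
\[ a_0\otimes\dots\otimes a_q\mapsto\sum_{i_0,\dots,i_q}
\rho(a_0)_{i_0i_1}\otimes\rho(a_1)_{i_1i_2}\otimes\dots\otimes
\rho(a_q)_{i_qi_0}. \]
\end{enumerate}
Rules (a) and (b) restate functoriality and additivity. Rule (c) is the
description of Morita invariance by the generalised trace
(\cite[\S1.2]{Loday}, \cite[2.4.3]{McCarthy}).

\section{Comparing the operators}

\subsection*{Compact restriction and Jacquet restriction}

For this subsection $G$ is still arbitrary. Let $P=MN$ be a parabolic subgroup,
with Jacquet functor $\pres$, and put
$\delta(m)=|\det(\operatorname{Ad}(m)|_{\operatorname{Lie}N})|^{-1}$. Choose a
compact open subgroup $K_0$ with $G=PK_0$, and Haar measures such that
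$\vol(K_0)=1$ and
\begin{equation}\label{Iwasawa}
\int_Gf(g)\,dg=\int_{K_0}\int_M\int_Nf(nmk)\,\delta(m)\,dn\,dm\,dk .
\end{equation}
The next statement is \cite[Proposition 3.7]{Crisp}, with its corollary; the
formula is Nistor's \cite{Nistor}. The proof is a shortened form of Crisp's
trace computation.

\begin{proposition}\label{Jacquet}
The map $\pres:\h(\H(G))\to\h(\H(M))$ is induced by
\[ \Phi f(m_0,\dots,m_q)=\delta^{1/2}(m_0\cdots m_q)
\int_{K_0^{q+1}}\!\int_{N^{q+1}}\!
f(k_0^{-1}n_0m_0k_1,\dots,k_q^{-1}n_qm_qk_0)\,dn\,dk. \]
Consequently $\pres1_{G_c}=1_{M_c}\pres$.
\end{proposition}

\begin{proof}
Let $K$ be an open normal subgroup of $K_0$, with coset representatives
$x_1,\dots,x_d$, and put $e=e_K$. Define $\alpha:\H(G)e\to\H(M)^d$ by
\[ \alpha(v)_j(m)=\delta^{1/2}(m)\int_Nv(nmx_j)\,dn. \]
Integration over $N$ computes $N$-coinvariants, and $G=\bigcup_jNMx_jK$, so
$\alpha$ identifies the $M$-module $\pres(\H(G)e)$ with the image of $\alpha$.
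For $f\in e\H(G)e$, let $\rho(f)$ be the matrix whose $i$th row is
$\alpha(x_if)/d$:
\[ \rho(f)_{ij}(m)=\frac{\delta^{1/2}(m)}d\int_Nf(x_i^{-1}nmx_j)\,dn. \]
Expand $(vf)(nmx_j)=\int_Gv(g)f(g^{-1}nmx_j)\,dg$ by \eqref{Iwasawa}, writing
$g=n'm'k$, and integrate over $n$. The substitution $n\mapsto n'm'nm'^{-1}$
cancels the factor $\delta(m')$ and gives $\alpha(vf)=\alpha(v)\rho(f)$. It
follows that $\rho$ is a homomorphism and that the image of $\alpha$ is
$\H(M)^d\rho(e)$. By (a) and (c), $\pres$ is given on $\h(e\H(G)e)$ by the trace
of $\rho$, which is $\Phi$. Every homology class comes from some such $K$.

In the formula for $\Phi$, the product of the arguments of $f$ is conjugate to
an element $nm$ with $n\in N$ and $m=m_0\cdots m_q$. The elements $nm$ and $m$
have the same eigenvalues in a faithful algebraic representation, so one is
compact exactly when the other is. Hence $\Phi1_{G_c}=1_{M_c}\Phi$.
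\end{proof}

\subsection*{Parabolic induction and contracting elements}

From now on $G=\SL_2(F)$, $M$ is the diagonal subgroup, and $N$ and $\oN$ are
the upper and lower unipotent subgroups. Thus
$\delta(\diag(a,a^{-1}))=|a|^{-2}$, the function $\chi$ is the characteristic
function of $M^+=\{\delta>1\}$, and $\opind$ is normalised induction from
$M\oN$. We have $M=M_c\times z^{\mathbb Z}$, where $z=\diag(\varpi,\varpi^{-1})$
for a uniformiser $\varpi$.

Let $K$ be a principal congruence subgroup of positive level, and let $e=e_K$.
It is the product, in any order, of its intersections $K_N$, $K_M$, $K_{\oN}$
with $N$, $M$, $\oN$. Write $[m]=me_{K_M}$, and consider the algebras
\[ A^+=\C[M_c/K_M][z]\ \subset\ A=\C[M_c/K_M][z,z^{-1}]=\H(M)e_{K_M}. \]
The first is spanned by the $[m]$ with $\delta(m)\ge1$. Let
$\iota:A^+\to\H(M)$ be the inclusion. On $C(A^+)$ and $C(A)$, the operator
$\chi$ is the projection onto the chains of positive total degree in $z$.

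\begin{lemma}\label{torus}
Every class in $\chi\h(\H(M))$ lies in $\iota(\chi\h(A^+))$ for some $K$.
\end{lemma}

\begin{proof}
As $\H(M)$ is the union of the algebras $A$, it suffices to show that
$\chi\h(A^+)\to\chi\h(A)$ is bijective, and to do so in Hochschild homology.
The inclusion $A^+\subset A$ is a finite product of copies of
$\C[z]\subset\C[z,z^{-1}]$. The Hochschild homology of these two algebras
consists of differential forms \cite[\S\S3.2, 3.4]{Loday}. In both cases the
part of positive degree in $z$ has basis $z^k,\ z^{k-1}dz$ $(k\ge1)$.
\end{proof}

If $\delta(m)\ge1$, then $mK_Nm^{-1}\subset K_N$, with index $\delta(m)$, and
$m^{-1}K_{\oN}m\subset K_{\oN}$. Since $e=e_{K_N}e_{K_M}e_{K_{\oN}}$, we get
\begin{equation}\label{cosets}
eme=em\,e_{K_{\oN}},\qquad eme\cdot em'e=emm'e,\qquad
\vol(KmK)=\delta(m)\vol(K)
\end{equation}
whenever $\delta(m),\delta(m')\ge1$. So there is an algebra homomorphism
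\[ t:A^+\to e\H(G)e,\qquad t[m]=\delta^{1/2}(m)\,eme. \]

\begin{proposition}\label{induction}
The maps $t$ and $\opind\iota$ from $\h(A^+)$ to $\h(\H(G))$ agree on
$\chi\h(A^+)$.
\end{proposition}

\begin{proof}
Let $V=\H(G)e$, with $A^+$ acting on the right through $t$, and let
$W=\opind(A)$. By (a) and (c), $V_*=t$ and $W_*=\opind\iota$. The space $W$
consists of the locally constant functions $\varphi:G\to A$ with
$\varphi(gm\bar n)=\delta^{-1/2}(m)m^{-1}\varphi(g)$. Setting
$u(g)=\varphi(g)(1)$ identifies it with $C_c^\infty(G/K_M\oN)$, the right action
being $(u[m])(g)=\delta^{-1/2}(m)u(gm^{-1})$. The map
\[ \pi:\H(G)e_{K_M}\to W,\qquad \pi(v)(g)=\int_{\oN}v(g\bar n)\,d\bar n, \]
is surjective and $G$-equivariant, and it satisfies
$\pi(v)[m]=\delta^{1/2}(m)\pi(vm)$ and $\pi(ve_{K_{\oN}})=\pi(v)$. By the first
identity in \eqref{cosets}, it restricts to a bimodule map $V\to W$.

We claim that each element of the kernel or cokernel of $V\to W$ is killed by a
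power of $[z]$; this is Jacquet's lemma. If $v\in V$ and $\pi(v)=0$, then
$ve_L=0$ for every sufficiently large compact open subgroup $L\subset\oN$. Take
$L=z^kK_{\oN}z^{-k}$ with $k$ large. Then
\[ v\cdot ez^ke=vz^ke_{K_{\oN}}=ve_Lz^k=0. \]
For the cokernel, let $v\in\H(G)e_{K_M}$. When $k$ is large, $vz^k$ is
right-invariant under $K_N$ as well as $K_M$, so $vz^ke=vz^ke_{K_{\oN}}$. Thus
$\pi(v)[z]^k$ is a multiple of $\pi(vz^ke)\in\pi(V)$. This proves the claim.

The kernel and cokernel are finitely generated over $G$, so a single power of
$[z]$ kills both. They therefore have finite filtrations by sub-bimodules whose
subquotients $Q$ are killed by $[z]$. By (b), $V_*-W_*$ is a signed sum of the
maps $Q_*$. By (a), each $Q_*$ factors through $\h(A^+/[z]A^+)$. But
$\chi C(A^+)$ maps to zero in $C(A^+/[z]A^+)$, because a tensor
$[m_0]\otimes\dots\otimes[m_q]$ of positive degree has a factor divisible by
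$[z]$.
\end{proof}

\subsection*{The non-compact part of the homology}

Let $Y=G/M$, with the invariant measure for which $dg=dy\,dm$. Choose a
continuous section $\sigma:Y\to G$ such that $\sigma(KM/M)\subset K$ for every
$K$ as above. To obtain one, put $\sigma(\bar nnM)=\bar nn$ for $\bar n\in\oN$
and $n\in N$ in the first congruence subgroup. This defines $\sigma$ on a
compact open set, and the rest of $Y$ is a disjoint union of compact open
pieces of translates of that set.

An element of $G$ is non-compact exactly when it has an eigenvalue $a$ with
$|a|<1$. In that case $a\in F$, since $a$ and $a^{-1}$ have different absolute
values. So $(xM,m)\mapsto xmx^{-1}$ is a bijection
$Y\times M^+\to G\setminus G_c$. Its Jacobian, as in Weyl's integration
formula, is $|(1-a^2)(1-a^{-2})|=\delta(m)$. Hence it is a homeomorphism, under
which $dg=\delta(m)\,dy\,dm$.

We extend these coordinates to chains. Define
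\begin{gather*}
\Theta:Y^{q+1}\times\{(m_i)\in M^{q+1}: m_0\cdots m_q\in M^+\}\to
\{(g_i)\in G^{q+1}: g_0\cdots g_q\notin G_c\},\\
g_i=\sigma(y_{i-1})\,m_i\,\sigma(y_i)^{-1}\qquad(0\le i\le q,\ \ y_{-1}=y_q).
\end{gather*}
Then $\Theta$ is a homeomorphism, and
\begin{equation}\label{Jacobian}
dg_0\cdots dg_q=\delta(m_0\cdots m_q)\,dy_0\cdots dy_q\,dm_0\cdots dm_q .
\end{equation}
Indeed, replace the variables $g_0$ and $m_0$ by $g=g_0\cdots g_q$ and
$m=m_0\cdots m_q$. The equation $g=\sigma(y_q)m\sigma(y_q)^{-1}$ determines
$(y_q,m)$, with $dg=\delta(m)\,dy_q\,dm$. Then, for $i=q,\dots,1$ in turn, the
equation $g_i\sigma(y_i)=\sigma(y_{i-1})m_i$ determines $(y_{i-1},m_i)$, with
$dg_i=dy_{i-1}\,dm_i$.

Transporting measures along $\Theta$ gives an isomorphism
\begin{equation}\label{product}
C_q(\H(G))_{nc}\cong C_c^\infty(Y)^{\otimes(q+1)}\otimes\chi C_q(\H(M)).
\end{equation}
Multiplying $g_i$ by its cyclic successor deletes $y_i$ and multiplies $m_i$ by
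its cyclic successor. So on the right of \eqref{product}, the $i$th face map
integrates out $y_i$ and applies $d_i$ to the last factor. The cyclic operator
rotates the $y_i$ and the $m_i$ together. Integrating out all the $y_i$
therefore defines a map of precyclic modules
\[ \Psi:C(\H(G))_{nc}\to\chi C(\H(M)). \]

\begin{proposition}\label{orbital}
\textup{(1)} $\Psi$ induces an isomorphism $\h(\H(G))_{nc}\to\chi\h(\H(M))$.

\textup{(2)} For every $K$, the map $t$ sends $\chi C(A^+)$ into
$C(\H(G))_{nc}$, and $\Psi t=\delta^{1/2}\iota$ on $\chi C(A^+)$. Here
$\delta^{1/2}$ acts as a class function on $M$.
\end{proposition}

\begin{proof}
(1) It is enough to treat Hochschild homology. By passing to the union over
$K$, we may replace $\H(M)$ by the unital algebra $A$, both on the right of
\eqref{product} and in the target of $\Psi$. Fix $\mu\in C_c^\infty(Y)$ with
integral $1$. The chain map $Jc=\mu^{\otimes(q+1)}\otimes c$ satisfies
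$\Psi J=1$. For $0\le i\le q$, let $s_i$ insert the unit of $A$ after the
$i$th entry of a tensor, and put
\[ h_i(\varphi_0\otimes\dots\otimes\varphi_q\otimes c)=
\Bigl(\prod_{j>i}\int_Y\varphi_j\Bigr)\,
\varphi_0\otimes\dots\otimes\varphi_i\otimes\mu^{\otimes(q+1-i)}\otimes s_ic. \]
The simplicial identities in $C(A)$ give $d_0h_0=J\Psi$ and $d_{q+1}h_q=1$,
together with
\[ d_ih_j=h_{j-1}d_i\ \ (i<j),\quad d_ih_i=d_ih_{i-1}\ \ (0<i\le q),\quad
d_ih_j=h_jd_{i-1}\ \ (i>j+1). \]
So $\sum_i(-1)^ih_i$ is a chain homotopy between $J\Psi$ and the identity.

(2) Let $c=[m_0]\otimes\dots\otimes[m_q]$, where $\delta(m_i)\ge1$ for all $i$
and $m=m_0\cdots m_q\in M^+$. Then $\iota c$ is the uniform probability measure
on $\prod_im_iK_M$, and $\delta^{-1/2}(m)\,tc$ is the uniform probability
measure on $Z=\prod_iKm_iK$. Put $U=KM/M$ and
$X=U^{q+1}\times\prod_im_iK_M$. Since $\sigma(U)\subset K$, we have
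$\Theta(X)\subset Z$. By \eqref{Jacobian} and \eqref{cosets},
\[ \vol\Theta(X)=\delta(m)\bigl(\vol(U)\vol(K_M)\bigr)^{q+1}
=\prod_{i=0}^q\bigl(\delta(m_i)\vol(K)\bigr)=\vol Z. \]
The complement of the compact set $\Theta(X)$ in $Z$ is open and of measure
zero, so it is empty. Thus $Z=\Theta(X)$, and in particular
$tc\in C_q(\H(G))_{nc}$. The Jacobian is constant on $X$, so the uniform
probability measures on $Z$ and $X$ correspond. Integrating over $U^{q+1}$
gives $\Psi tc=\delta^{1/2}(m)\,\iota c$.
\end{proof}

\subsection*{Clozel's formula and central idempotents}

\begin{theorem}\label{Clozel}
For $G=\SL_2(F)$, the identity $1_{G_c}+\opind\chi\pres=1$ holds in every degree
of the Hochschild and cyclic homology of $\H(G)$.
\end{theorem}

\begin{proof}
On $\h(\H(G))_c$ the identity holds because
$\chi\pres1_{G_c}=\chi1_{M_c}\pres=0$, by Proposition \ref{Jacquet}.

Let $x\in\chi\h(\H(M))$. Lemma \ref{torus} and Propositions \ref{induction} and
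\ref{orbital}(2) show that $\opind x\in\h(\H(G))_{nc}$ and
$\Psi\opind x=\delta^{1/2}x$. Both $\Psi$ and $\delta^{1/2}$ are bijective on
homology, so every element of $\h(\H(G))_{nc}$ has the form $\opind x$ for such
an $x$.

By the geometric lemma \cite[2.12]{BZ}, the functor $\pres\opind$ has a two-step
filtration whose subquotients are the identity and the twist by
$w:m\mapsto m^{-1}$. So $\pres\opind x=x+wx$. Since $w(M^+)$ is disjoint from
$M^+$, we have $\chi wx=0$. Therefore $\opind\chi\pres(\opind x)=\opind x$, which
is the required identity on $\h(\H(G))_{nc}$.
\end{proof}

The second theorem follows from the first by the argument that Dat \cite{Dat}
gives in degree zero, as noted in \cite{Crisp}.

\begin{theorem}\label{commute}
For $G=\SL_2(F)$, every idempotent $E$ of the Bernstein centre satisfies
$E\,1_{G_c}=1_{G_c}E$ on the Hochschild and cyclic homology of $\H(G)$.
\end{theorem}

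\begin{proof}
The idempotent $E$ projects onto a sum of Bernstein components of $G$. The
components of $M$ are indexed by the smooth characters of $M_c$. Let $E_M$
project onto those that induce into the image of $E$. The Bernstein
decomposition is compatible with the parabolic functors: one has
$E\opind\cong\opind E_M$ and $\pres E\cong E_M\pres$ (\cite{BD},
\cite[2.4]{BDK}). By (a) and (c), $E_M$ acts on homology through the
endomorphism $f\mapsto E_Mf$ of $\H(M)=\H(M_c)[z,z^{-1}]$. This endomorphism
preserves the degree in $z$, so it commutes with $\chi$. Hence $E$ commutes with
$\opind\chi\pres=1-1_{G_c}$.
\end{proof}

\end{document}
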